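\documentclass[fleqn]{article}
\title{A Greedy Algorithm for Generalized Unrelated Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machines}{\mathcal{M}}
\newcommand{\budgets}{\mathcal{B}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\glb}{\textup{\textsf{GLB}}\xspace}
\newcommand{\normlin}{\textup{\textsf{NormLin}}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\maketitle

\begin{abstract}
The \emph{generalized load-balancing} (\glb) problem asks for an assignment of $n$ jobs to $m$ unrelated machines. Each machine measures its load by its own symmetric monotone norm of the processing times it receives, and a further symmetric monotone norm of the $m$ loads is to be minimized. Deng, Li and Rabani gave a randomized $O(\log n)$-approximation, which is optimal up to a constant factor unless $\mathrm{P}=\mathrm{NP}$. Their algorithm rounds an exponential-size configuration LP, solved by the ellipsoid method with an approximation scheme inside the separation oracle.

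We give a short, self-contained proof of their theorem that uses neither linear programming nor randomness. After guessing the sorted optimal loads, we hand them out as budgets, largest first, each to the unused machine that can fit the most unassigned jobs within it. One such pass assigns at least a third of the remaining jobs. Repeating it gives a deterministic $(13\ln n+5)$-approximation.
\end{abstract}

\section{Introduction}

An instance of the \emph{generalized load-balancing} (\glb) problem has a set $\jobs$ of $n$ jobs, a set $\machines$ of $m$ machines, and a processing time $p_{ij}>0$ for every machine $i$ and job $j$. It also specifies an \emph{inner norm} $\psi_i$ on $\R^n$ for each machine $i$, and an \emph{outer norm} $\phi$ on $\R^m$. All these norms are symmetric and monotone.\footnote{A norm $f$ is \emph{symmetric} if permuting coordinates does not change its value, and \emph{monotone} if $0\le\bm u\le\bm v$ implies $f(\bm u)\le f(\bm v)$. Inequalities between vectors are coordinatewise.} Running the jobs $S\subseteq\jobs$ on machine $i$ creates the load
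\[
\psi_i(S):=\psi_i\big((p_{ij}\cdot\mathbf 1[j\in S])_{j\in\jobs}\big).
\]
An assignment $\sigma:\jobs\to\machines$ thus has the load vector $\load(\sigma)=(\psi_i(\sigma^{-1}(i)))_{i\in\machines}$. The objective is its \emph{generalized makespan} $\Phi(\sigma)=\phi(\load(\sigma))$, whose minimum we denote by $\opt$. The norms are accessed through value oracles.

Several well-known problems arise from particular choices of the norms. Inner norms $\mathcal L_1$ and outer norm $\mathcal L_\infty$ give makespan minimization, for which Lenstra, Shmoys and Tardos \cite{LST} found a $2$-approximation. With the same inner norms and an arbitrary outer norm, Chakrabarty and Swamy \cite{CS} obtained a constant factor, and Ibrahimpur and Swamy \cite{IS} reached $2+\epsilon$. Inner norms $\mathcal L_\infty$ and outer norm $\mathcal L_1$ can express set cover, so for every fixed $\epsilon>0$ a factor of $(1-\epsilon)\ln n$ is NP-hard to achieve \cite{DLR,DS}.

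The general problem is due to Deng, Li and Rabani \cite{DLR}. Their main result \cite[Theorem~2]{DLR} is a randomized polynomial time algorithm whose output is $O(\log n)$-approximate with high probability.

\subsection{Our Contributions}

We give an elementary proof of that result, for arbitrary symmetric monotone inner and outer norms and any number of machines. The proof also removes the randomness.

\begin{theorem}\label{thm:main}
\glb has a deterministic polynomial time algorithm that returns an assignment $\sigma$ with
\[
\Phi(\sigma)\le 5\,(1+\log_{3/2}n)\cdot\opt\le(13\ln n+5)\cdot\opt.
\]
\end{theorem}

The proof invokes no outside result. Figure~\ref{fig:compare} compares its ingredients with those of \cite{DLR}. We know of no earlier $O(\log n)$-approximation for the general problem that is deterministic or that avoids linear programming.

\begin{figure}[t]
\centering
{\small\renewcommand{\arraystretch}{1.25}
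\begin{tabular}{|l|l|l|}
\hline
\textbf{Task} & \textbf{Deng, Li and Rabani \cite{DLR}} & \textbf{This paper}\\
\hline\hline
Outer norm & guessed loads, top-$k$ constraints, majorization & guessed loads\\
\hline
Choosing job sets & configuration LP, duality, round-or-cut & a greedy sweep\\
\hline
Single machine & a PTAS with its own guessing and LP rounding & sorting\\
\hline
Covering all jobs & sparse vertex, random rounding, Chernoff bounds & repeating the sweep\\
\hline
\end{tabular}}
\caption{The ingredients of the two proofs of the $O(\log n)$ bound.}
\label{fig:compare}
\end{figure}

\subparagraph{Overview of the algorithm.}
Let $o_1\ge\dots\ge o_m$ be the loads of an optimal assignment. By trying polynomially many candidates, we find budgets $b_1\ge\dots\ge b_m$ with $\bm b\ge\bm o$ and $\phi(\bm b)\le5\,\opt$. This guess does not tell us which machine should receive which budget, and we decide that greedily. In a \emph{sweep}, each budget in turn goes to the unused machine that can fit the most unassigned jobs within it. Since $\phi$ is symmetric, a sweep costs at most $\phi(\bm b)$ however the budgets are distributed.

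The main point is to spend the budgets from largest to smallest. Consider the machine whose optimal load is $o_i$. When $b_i$ comes up, this machine is either still unused, or it has already received a budget at least as large. In both cases, at some step the algorithm could have given it all the unassigned jobs that it runs in the optimum. We charge its leftover jobs to that step. No step is charged more than twice, so a sweep assigns at least a third of the remaining jobs, and $O(\log n)$ sweeps suffice.

\subsection{Related Work}

Our proof draws on three known ideas. The first is to guess the sorted optimal loads at geometrically spaced positions. This device comes from \cite{CS,IS}, and it is also the first step of \cite{DLR}; Lemma~\ref{lem:guess} is a version of it.

The second is the analysis of greedy coverage. A sweep uses each machine once and each budget once, which amounts to two partition matroid constraints. Fisher, Nemhauser and Wolsey \cite{FNW} showed that greedy attains a third of the optimum of a monotone submodular function under two matroid constraints, and Lemma~\ref{lem:sweep} is a charging argument of their kind. When all budgets are equal, a sweep is the greedy algorithm of Chekuri and Kumar \cite{CK} for coverage with group budgets.

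The third is to cover all jobs by repeatedly packing a fraction of them, as is classical for set cover. The closest earlier work is that of Kesselheim, Molinaro, Patton and Singla \cite{KMPS}, who apply this reduction, together with individual machine budgets, to the online version of \glb. For a symmetric outer norm they give the active machines one common budget and activate them at random thresholds, obtaining the competitive ratio $O(\log^2m\cdot\log n)$. Offline, the ordered sweep lets us use all budget scales together, and no factor depending on $m$ is lost.

Other routes to a logarithmic ratio are known in special cases. Deng \cite{Deng} uses LP rounding when $\phi=\mathcal L_\infty$ and the inner norm is a maximum of ordered norms. Chen, Li, Rabani and Zhang \cite{CLRZ} give a simpler randomized rounding algorithm for minimum-norm set cover. On the packing side, Alem\'an Espinosa, Ibrahimpur and Swamy \cite{AIS} obtain constant factors for many problems with general rewards and a norm budget that must be met exactly. Our packing step is easier, because all jobs count equally and we may lose a constant factor in the norm.

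\subsection{Organization}

Section~\ref{sec:prelim} records some basic inequalities. Section~\ref{sec:main} describes the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:oracle} shows how to carry out a single greedy step.

\section{Preliminaries}\label{sec:prelim}

Write $[m]=\{1,\dots,m\}$. We have $\psi_i(\emptyset)=0$, and monotonicity and the triangle inequality give
\begin{equation}\label{eq:inner}
\psi_i(S)\le\psi_i(S\cup S')\le\psi_i(S)+\psi_i(S')\qquad\text{for all }S,S'\subseteq\jobs.
\end{equation}
Scaling $\phi$ does not affect approximation ratios, so we assume that $\phi$ takes the value $1$ on the standard basis vectors. The same two properties then give
\begin{equation}\label{eq:outer}
\max_i u_i\le\phi(\bm u)\le\sum_i u_i\qquad\text{for all }\bm u\ge0.
\end{equation}

Fix an optimal assignment. Let $O_i$ be the set of jobs it places on machine $i$, and let $o_i=\psi_i(O_i)$, so that $\opt=\phi(\bm o)$. For the analysis only, we number the machines $1,\dots,m$ so that $o_1\ge\dots\ge o_m$. The algorithm estimates the scale of these loads by
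\[
\Lambda=\sum_{j\in\jobs}\min_{i\in\machines}\psi_i(\{j\}).
\]

\begin{claim}\label{clm:scale}
$\Lambda/n\le o_1\le\opt\le\Lambda$.
\end{claim}
\begin{proof}
Every job $j$ lies in some $O_i$, and then $\psi_i(\{j\})\le o_i\le o_1$. Hence $\Lambda\le no_1$. Next, $o_1\le\opt$ by \eqref{eq:outer}. Finally, send each job $j$ to a machine minimizing $\psi_i(\{j\})$. The resulting loads sum to at most $\Lambda$ by \eqref{eq:inner}, so $\opt\le\Lambda$ by \eqref{eq:outer}.
\end{proof}

\section{The Generalized Load Balancing Problem}\label{sec:main}

\subsection{The Greedy Algorithm}

\subparagraph*{Guessing the budgets.}
Let $L=\lceil\log_2(mn)\rceil$ and $V=\{\Lambda/2^t:t=0,1,\dots,L\}$. Split $[m]$ into the $q=\lfloor\log_2m\rfloor+1$ blocks $\{k\in[m]:2^s\le k<2^{s+1}\}$, where $0\le s<q$. Let $\budgets$ be the set of non-increasing vectors in $V^m$ that are constant on each block. Such a vector is determined by a multiset of $q$ elements of $V$. Therefore
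\[
|\budgets|=\binom{L+q}{q}\le2^L\cdot2^q\le4m^2n,
\]
and $\budgets$ can be listed in polynomial time.

\subparagraph*{The sweeps.}
For every $\bm b\in\budgets$, Algorithm~\ref{alg:main} performs $T=\lfloor\log_{3/2}n\rfloor+1$ sweeps. Ties are broken arbitrarily. The set $S$ chosen in a step may be empty, so a choice always exists, and every machine is chosen exactly once in each sweep.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Greedy sweeps for \glb}\label{alg:main}
\ForEach{$\bm b\in\budgets$}{
  start with all jobs unassigned\;
  \For{sweep $t=1,\dots,T$}{
    mark all machines as unused\;
    \For{step $k=1,\dots,m$}{
      among all pairs of an unused machine $i$ and a set $S$ of unassigned jobs with $\psi_i(S)\le b_k$, choose one that maximizes $|S|$\;
      add the jobs of $S$ to machine $i$, and mark $i$ as used\;
    }
  }
  if every job is assigned, record the assignment\;
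}
\Return{a recorded assignment $\sigma$ with the least $\Phi(\sigma)$}\;
\end{algorithm}

\subsection{Analysis}

To perform a step, we apply the next lemma to each unused machine. It is proved in Section~\ref{sec:oracle}.

\begin{lemma}\label{lem:oracle}
Given $i\in\machines$, $U\subseteq\jobs$ and $\beta\ge0$, a set $S\subseteq U$ of maximum cardinality subject to $\psi_i(S)\le\beta$ can be found by sorting $U$ and evaluating $\psi_i$ at most $n$ times.
\end{lemma}

We first show that one of the guesses is good, and then that a good guess makes progress in every sweep.

\begin{lemma}\label{lem:guess}
Some $\bm b\in\budgets$ satisfies $\bm b\ge\bm o$ and $\phi(\bm b)\le5\,\opt$.
\end{lemma}
\begin{proof}
For $k\in[m]$ with $2^s\le k<2^{s+1}$, let $b_k$ be the least element of $V$ that is at least $o_{2^s}$. It exists because $o_1\le\Lambda$. The vector $\bm b$ is non-increasing and constant on blocks, so $\bm b\in\budgets$. By minimality, either $b_k<2o_{2^s}$ or $b_k=\min V$, and $\min V\le\Lambda/(mn)\le\opt/m$ by Claim~\ref{clm:scale}. Since $\lceil k/2\rceil\le2^s\le k$, we obtain
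\[
o_k\le b_k\le2o_{\lceil k/2\rceil}+\opt/m.
\]
The vector $(o_{\lceil k/2\rceil})_{k\in[m]}=(o_1,o_1,o_2,o_2,\dots)$ is the sum of its parts on the odd and on the even coordinates. Each part is at most a permutation of $\bm o$, so the vector has norm at most $2\,\opt$. The constant vector with entries $\opt/m$ has norm at most $\opt$ by \eqref{eq:outer}. Hence $\phi(\bm b)\le2\cdot2\,\opt+\opt$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $\bm b\in\budgets$ satisfy $\bm b\ge\bm o$. If $U$ and $R$ are the sets of unassigned jobs before and after a sweep with budgets $\bm b$, then $|R|\le\frac23|U|$.
\end{lemma}
\begin{proof}
Let $S_k$ be the set chosen in step $k$, and let $\pi(i)$ be the step in which machine $i$ is chosen. The sets $S_k$ are disjoint with union $U\setminus R$, and $\pi$ is a permutation of $[m]$.

Fix a machine $i$ and consider the start of step $k=\min\{i,\pi(i)\}$. The jobs of $O_i\cap R$ are unassigned, as they stay so throughout the sweep. Machine $i$ is unused, because $k\le\pi(i)$. Also $\psi_i(O_i\cap R)\le o_i\le b_i\le b_k$, because $k\le i$. So the pair $(i,O_i\cap R)$ is a candidate in step $k$, and the greedy choice gives
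\[
|O_i\cap R|\le|S_k|\le|S_i|+|S_{\pi(i)}|.
\]
Summing over $i$ yields $|R|\le2\sum_k|S_k|=2(|U|-|R|)$, that is, $3|R|\le2|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the iteration of Algorithm~\ref{alg:main} that uses the vector $\bm b$ of Lemma~\ref{lem:guess}.

\subparagraph{Feasibility.}
By Lemma~\ref{lem:sweep}, at most $(2/3)^Tn<1$ jobs remain after $T$ sweeps. So this iteration records an assignment $\sigma$.

\subparagraph{The Generalized Makespan.}
Let $\ell^t_i$ be the value of $\psi_i$ on the set of jobs that machine $i$ receives in sweep $t$. Within a sweep, distinct machines use distinct entries of $\bm b$. Thus $\bm\ell^t$ is at most a permutation of $\bm b$, and $\phi(\bm\ell^t)\le\phi(\bm b)$. By \eqref{eq:inner} we have $\load(\sigma)\le\sum_t\bm\ell^t$, and therefore
\[
\Phi(\sigma)\le\sum_{t=1}^T\phi(\bm\ell^t)\le T\cdot\phi(\bm b)\le5\,(1+\log_{3/2}n)\cdot\opt.
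\]
The returned assignment is at least as good as $\sigma$. The second bound in the theorem follows from $5/\ln(3/2)<13$.

\subparagraph{The Running Time.}
There are at most $4m^2n$ guesses and $Tm$ steps per guess. Each step applies Lemma~\ref{lem:oracle} at most $m$ times. The algorithm therefore runs in polynomial time, with $O(m^4n^2T)$ norm evaluations in all.
\end{proof}

\begin{remark*}
Lemma~\ref{lem:sweep} depends on the order of the budgets. Take two machines with $\mathcal L_1$ inner norms, let $p_{1j}=1$ and $p_{2j}=n+1$ for all $j$, and let $\bm b=(n,1)\ge(n,0)=\bm o$. A sweep that began with the small budget would spend it on machine $1$, and would assign only one job.
\end{remark*}

\section{The Greedy Oracle}\label{sec:oracle}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Sort $U$ by non-decreasing $p_{ij}$, and let $P_r$ consist of the first $r$ jobs, for $0\le r\le|U|$. Return the longest prefix $P_r$ with $\psi_i(P_r)\le\beta$; the empty prefix always qualifies.

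To see that this is optimal, take any $S\subseteq U$ with $\psi_i(S)\le\beta$, and put $r=|S|$. For each $h\in[r]$, the $h$-th smallest processing time in $P_r$ is at most the $h$-th smallest in $S$. By symmetry and monotonicity, $\psi_i(P_r)\le\psi_i(S)\le\beta$. So the returned prefix has at least $|S|$ jobs.
\end{proof}

In the corresponding subproblem of \cite{DLR}, called \normlin, the jobs are weighted by dual variables. That problem contains minimum knapsack, and it is solved there by an approximation scheme. The greedy algorithm only counts jobs, which is why sorting is enough.

\section{Conclusion and Future Directions}

The $O(\log n)$-approximation for \glb follows from one guess of the sorted loads and a repeated greedy sweep. Algorithm~\ref{alg:main} consults the outer norm only in its last line. Hence a single list of at most $4m^2n$ assignments, computed without knowing $\phi$, contains a $(13\ln n+5)$-approximate solution for every symmetric monotone outer norm. Such a list is a portfolio in the sense of Gupta, Moondra and Singh \cite{GMS}.

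We leave two questions. The first is whether the ratio can be brought down to $(1+\epsilon)\ln n$, which would match the hardness of set cover in the leading constant. The second is to find the right ratio when $\phi=\mathcal L_\infty$. For that case, Ayyadevara, Bansal and Prabhu \cite{ABP} prove a lower bound of $\Omega(\log^\delta n)$ for some constant $\delta>0$, assuming $\mathrm{NP}\not\subseteq\mathrm{ZTIME}(n^{O(\log\log n)})$.

\end{document}
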